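\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Linear trifferent codes have dimension at most $n/4.89$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for large $n$, a linear trifferent code in $\F_3^n$ has dimension at most $0.2044\,n<n/4.89$. This improves the bound $(1/4-\epsilon)n$ of Pohoata and Zakharov and the bound $n/4.55$ of Bishnoi, D'haeseleer, Gijswijt and Potukuchi. The main tool is a rate bound for linear codes that uses the largest weight as well as the smallest. We also show that a minimal $q$-ary code of large dimension $k$ has length at least $(q+\Omega(q^{1/4}))k$. The previous lower bounds had the form $(q+O(1))k$.
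\end{abstract}

\section{Introduction}

A code $C\subseteq\F_3^n$ is \emph{trifferent}, or a \emph{perfect $3$-hash code}, if any three distinct codewords take three distinct values in some coordinate. For general trifferent codes, K\"orner's bound $2(3/2)^n$ has been improved only by a polynomial factor \cite{BK}. Much more is known for linear codes.

\subsection*{Previous results}

Pohoata and Zakharov \cite{PZ} proved that a linear trifferent code of large length $n$ has dimension $k\le(1/4-\epsilon)n$, for some absolute constant $\epsilon>0$. Bishnoi, D'haeseleer, Gijswijt and Potukuchi \cite{BDGP} improved this to
\[
k\le n/4.55\approx 0.2198\,n .
\]
Della Fiore and Dalai \cite{DD} gave a simpler derivation and extended it to other linear hash codes. To our knowledge this is the best bound in the literature. In the other direction, there are linear trifferent codes of size $\frac13(9/5)^{n/4}$, that is, of rate $0.1337\ldots$ \cite{BDGP}.

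A linear code over $\F_q$ is \emph{minimal} if $\supp y\subseteq\supp x$, for codewords $x$ and $y$, implies that $y$ is a multiple of $x$. Linear trifferent codes are exactly the ternary minimal codes \cite{BDGP}. Let $m(k,q)$ be the least length of a minimal code of dimension $k$ over $\F_q$. This is also the least size of a strong blocking set in $\mathrm{PG}(k-1,q)$. Put
\[
\lambda_q=\liminf_{k\to\infty} m(k,q)/k .
\]
Alfarano, Borello, Neri and Ravagnani \cite{ABNR} proved $\lambda_q\ge q+1$. Bishnoi et al.\ \cite{BDGP} and Scotti \cite{Sc} improved this to $\lambda_q\ge q+\epsilon_q$, with constants satisfying $1.52<\epsilon_q\le\sqrt2+\frac12$.

The bounds of \cite{BDGP,Sc} combine a lower bound on the minimum distance of a minimal code with the $q$-ary MRRW bound \cite{MRRW,Aa}. The latter says that codes of relative distance $\delta$ have asymptotic rate
\begin{equation}\label{eq:mrrw}
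R\le H_q(\tau_0),\qquad \tau_0=\tfrac1q\Bigl(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\Bigr)^2,
\end{equation}
where $H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x)$.

\subsection*{New results}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, every linear trifferent code in $\F_3^n$ has dimension at most $0.2044\,n<n/4.89$.
\end{theorem}

In terms of size, the bound drops from about $1.2731^n$ to $1.2518^n$.

The nonzero weights of a linear trifferent code lie between $2k-1$ and $n-k+1$. The upper limit is about twice as close to the mean weight $2n/3$ as the lower limit, but \eqref{eq:mrrw} makes no use of it. The following bound uses both limits.

\begin{theorem}\label{thm:two}
Fix a prime power $q$ and $0<\delta<\gamma\le1$, and put
\[
\tau=\frac q4\bigl(\sqrt\gamma-\sqrt\delta\bigr)^2 .
\]
Consider a sequence of linear $[n,k]_q$ codes with $n\to\infty$ and $k/n\to R$, whose nonzero weights all lie in $[(\delta-o(1))n,(\gamma+o(1))n]$. Then for every $\sigma$ with $0<\sigma\le\min(\tau,1-1/q)$,
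\begin{equation}\label{eq:two}
R\le H_q(\sigma)+2\int_\sigma^\tau\log_q\Bigl(\sqrt{q\gamma/x}-1\Bigr)\,dx .
\end{equation}
In particular, $R\le H_q(\tau)$ if $\tau\le1-1/q$.
\end{theorem}

This improves \eqref{eq:mrrw} whenever $\sqrt\gamma<\sqrt\delta+2\sqrt{\tau_0/q}$. The method also gives better bounds for minimal codes over larger fields, and it shows that $\lambda_q-q$ is unbounded.

\begin{theorem}\label{thm:minimal}
Let $q$ be a prime power.
\begin{enumerate}
\item[(a)] Let $\lambda>q$ and $\tau=\frac{q}{4\lambda}\bigl(\sqrt{\lambda-1}-\sqrt{q-1}\bigr)^2$. If $\tau\le1-1/q$ and $\lambda H_q(\tau)<1$, then $\lambda_q\ge\lambda$.
\item[(b)] If $q\ge4$, then
\[
\lambda_q\ge q+(27q)^{1/4}\sqrt{\frac{\ln q-1}{2\ln q+\ln2}} .
\]
Thus $\lambda_q\ge q+(1-o(1))(27q/4)^{1/4}$ as $q\to\infty$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:minimal}(a) give the following lower bounds on $\lambda_q$. For $q=2$ we obtain nothing new.
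\begin{center}
\begin{tabular}{l|cccc}
$q$&3&4&5&7\\\hline
from \cite{BDGP,Sc}&4.55&5.56&6.58&8.59\\
this paper&4.89&6.05&7.15&9.26
\end{tabular}
\end{center}

The MRRW bounds were themselves improved in 2026; see \cite{AG,QC} and the references there, which include $q$-ary versions. Any such improvement can be substituted for \eqref{eq:mrrw} in the argument of \cite{BDGP}. We know of no published value for the resulting constant. To match Theorem \ref{thm:main} in that way, one would have to lower the ternary rate bound at $\delta=0.4088$ from the MRRW value $0.2657$ to $0.2044$. That is more than $40\%$ of the way down to the Gilbert--Varshamov value $0.1264$.

\subsection*{Method}

We work in the coset graph of the dual code, whose Laplacian eigenvalues are $q$ times the weights of the code. Delorme and Sol\'e \cite{DS} used this graph to bound the covering radius. Friedman and Tillich \cite{FT} used it to prove the first MRRW bound for binary linear codes, and Navon and Samorodnitsky \cite{NS} interpreted that bound as a covering statement. Iceland and Samorodnitsky \cite{IS} obtained gains for LDPC codes by showing that balls in the coset graph are smaller than Hamming balls.

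Our argument estimates the average outward degree $b$ on the sphere of radius $t$ in two ways. Suppose the nonzero eigenvalues lie in $[\alpha,\beta]$ and the ball of radius $t$ is a small part of the graph. Then, after averaging over nearby radii, we show that essentially
\[
\sqrt\alpha+\sqrt t\ \le\ \sqrt b\ \le\ \sqrt\beta-\sqrt t .
\]
This bounds both the radius at which the ball stops being small and the speed at which it grows.

\section{Weights in minimal codes}

The facts in this section are known \cite{AB,ABNR,BDGP,PZ}. We include their short proofs. The lower bound is the polynomial argument of Jamison and of Brouwer and Schrijver.

\begin{lemma}\label{lem:weights}
Every linear trifferent code is minimal. Every nonzero word $x$ of a minimal $[n,k]_q$ code $C$ satisfies
\[
(q-1)(k-1)+1\le\wt(x)\le n-k+1 .
\]
\end{lemma}

\begin{proof}
Let $x,y$ be linearly independent words of a linear trifferent code. The words $0$, $x+y$, $x-y$ are distinct, so $x_i+y_i=-(x_i-y_i)\ne0$ for some $i$. Then $x_i=0$ and $y_i\ne0$, so $\supp y\not\subseteq\supp x$. This proves the first statement.

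If $x$ had at most $k-2$ zero coordinates, the words of $C$ vanishing on them would form a space of dimension at least $2$. This contradicts minimality, so $\wt(x)\le n-k+1$.

For the lower bound, rescale the coordinates so that $x_i=1$ on $S=\supp x$. Fix $i_0\in S$ and let $C_0=\{y\in C:y_{i_0}=0\}\cong\F_q^{k-1}$. If $0\ne y\in C_0$, then $x$ and $x-y$ are independent. By minimality, $x-y$ vanishes at some $i\in S$, and necessarily $i\ne i_0$. Hence $P(y)=\prod_{i\in S\setminus\{i_0\}}(1-y_i)$ vanishes on $C_0\setminus\{0\}$, and $\sum_{y\in C_0}P(y)=1$. A polynomial of degree less than $(q-1)(k-1)$ sums to zero over $\F_q^{k-1}$. Therefore $|S|-1\ge(q-1)(k-1)$.
\end{proof}

\section{Spheres in the coset graph}\label{sec:graph}

Let $C$ be a linear $[n,k]_q$ code with $n\ge3$ and $q^k\ge n$. Let $\alpha,\beta>0$ satisfy
\[
\alpha\le q\wt(x)\le\beta\qquad\text{for all nonzero }x\in C .
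\]
Let $g_1,\dots,g_n\in V=\F_q^k$ be the columns of a generator matrix. They span $V$. Put
\[
K=(q-1)n,\qquad \alpha'=(1-2/n)\alpha .
\]

A \emph{step} is a triple $(s,i,a)\in V\times[n]\times\F_q^*$, and it goes from $s$ to $s+ag_i$. Its reverse is $(s+ag_i,i,-a)$. There are $K$ steps out of each point. Define symmetric operators on $\mathbb R^V$, with the standard inner product, by
\[
(Af)(s)=\sum_{i=1}^n\sum_{a\in\F_q^*}f(s+ag_i),\qquad L=K\cdot\mathrm{Id}-A .
\]
Let $\chi$ be a nontrivial additive character of $\F_q$. For $z\in V$, the function $s\mapsto\chi(z\cdot s)$ is an eigenfunction of $L$. Its eigenvalue is $q$ times the weight of the codeword $(z\cdot g_i)_{i\le n}$. So $L$ vanishes on constants, and its other eigenvalues lie in $[\alpha,\beta]$. In particular,
\begin{equation}\label{eq:upper}
\ip f{Lf}\le\beta\|f\|^2\qquad\text{for all }f\in\mathbb R^V .
\end{equation}

For $s\in V$, let $|s|$ be the least weight of a vector $u\in\F_q^n$ with $s=\sum_iu_ig_i$. We have $|s|\le k$, and a step changes $|s|$ by at most one. Put
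\[
S_t=\{s:|s|=t\},\qquad m_t=|S_t|,\qquad B_t=S_0\cup\dots\cup S_t .
\]
Let $r$ be the largest integer with $|B_r|\le q^k/n$. Then $0\le r<k$, and $S_0,\dots,S_{r+1}$ are nonempty. Since $|B_{r+1}|\le(K+1)|B_r|$,
\begin{equation}\label{eq:big}
|B_r|\ge\frac{q^k}{n(K+1)} .
\end{equation}
If $f$ is supported on $B_r$, then by Cauchy--Schwarz its projection onto the constants has squared norm at most $\|f\|^2/n$. Hence
\begin{equation}\label{eq:lower}
\ip f{Lf}>\alpha'\|f\|^2\qquad\text{for all nonzero $f$ supported on }B_r .
\end{equation}

Let $e_t$ be the number of steps from $S_t$ to $S_{t-1}$, with $e_0=0$. For $0\le t\le r$, define the average outward and inward degrees
\[
b_t=e_{t+1}/m_t,\qquad c_t=e_t/m_t .
\]
Deleting any one term from a shortest representation of $s\in S_t$ gives a step from $s$ to $S_{t-1}$. So for $1\le t\le r$,
\begin{equation}\label{eq:ratio}
c_t\ge t,\qquad \frac{m_t}{m_{t-1}}=\frac{b_{t-1}}{c_t}\le\frac{b_{t-1}}t\le\frac Kt .
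\end{equation}
The functions $v_t=m_t^{-1/2}\mathbf 1_{S_t}$, $0\le t\le r$, are orthonormal. Counting steps gives
\begin{equation}\label{eq:jacobi}
\ip{v_t}{Lv_t}=b_t+c_t,\qquad
\ip{v_{t-1}}{Lv_t}=-\frac{e_t}{\sqrt{m_{t-1}m_t}}=-\sqrt{b_{t-1}c_t},
\end{equation}
and $\ip{v_t}{Lv_{t'}}=0$ when $|t-t'|\ge2$.

Fix an integer $\ell\ge1$ and put $\beta'=(1+1/\ell)\beta$. A \emph{window} is a set $I=\{j,\dots,j+\ell-1\}$ contained in $\{1,\dots,r\}$. For such a window, put
\[
\Gamma_j=\Bigl(\prod_{t\in I}\sqrt{b_{t-1}}\Bigr)^{1/\ell}.
\]

\begin{lemma}\label{lem:high}
For every window, $\Gamma_j\le\sqrt{\beta'}-\sqrt j$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:upper} to $f=\sum_{t=j-1}^{j+\ell-1}(-1)^tv_t$. By \eqref{eq:jacobi},
\[
(\ell+1)\beta\ge\sum_{t=j-1}^{j+\ell-1}(b_t+c_t)+2\sum_{t\in I}\sqrt{b_{t-1}c_t}
\ge\sum_{t\in I}\bigl(\sqrt{b_{t-1}}+\sqrt{c_t}\bigr)^2 .
\]
By Cauchy--Schwarz, the average of $\sqrt{b_{t-1}}+\sqrt{c_t}$ over $I$ is at most $\sqrt{\beta'}$. By the AM--GM inequality and $c_t\ge j$, this average is at least $\Gamma_j+\sqrt j$.
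\end{proof}

\begin{lemma}\label{lem:low}
We have $b_t\ge\alpha'$ for $0\le t\le r$. For every window,
\[
\Gamma_j\ge(\alpha'/K)^{1/(2\ell)}\bigl(\sqrt{\alpha'}+\sqrt j\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, the tridiagonal matrix $\bigl(\ip{v_t}{(L-\alpha')v_{t'}}\bigr)_{0\le t,t'\le r}$ is positive definite. So its pivots $p_0,\dots,p_r$, the ratios of consecutive leading principal minors, are positive. By \eqref{eq:jacobi} they satisfy
\[
p_0=b_0-\alpha',\qquad p_t=b_t+c_t-\alpha'-\frac{b_{t-1}c_t}{p_{t-1}} .
\]
Put $w_t=b_t-p_t$. Then
\[
w_0=\alpha',\qquad w_t=\alpha'+\frac{c_tw_{t-1}}{p_{t-1}} .
\]
By induction, $\alpha'\le w_t<b_t\le K$ for $0\le t\le r$. This proves the first claim. For $1\le t\le r$, Cauchy--Schwarz gives
\[
b_{t-1}w_t=(w_{t-1}+p_{t-1})\Bigl(\alpha'+\frac{c_tw_{t-1}}{p_{t-1}}\Bigr)
\ge w_{t-1}\bigl(\sqrt{\alpha'}+\sqrt{c_t}\bigr)^2 .
\]
Multiply these inequalities over $t\in I$ and use $c_t\ge j$. The factors $w_t$ telescope, so
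\[
\Gamma_j^{2\ell}\ge\frac{w_{j-1}}{w_{j+\ell-1}}\bigl(\sqrt{\alpha'}+\sqrt j\bigr)^{2\ell}
\ge\frac{\alpha'}K\bigl(\sqrt{\alpha'}+\sqrt j\bigr)^{2\ell}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:two}}

Put $\varphi(x)=2\log_q(\sqrt{q\gamma/x}-1)$. Since $\tau<q\gamma/4$, this function is continuous and positive on $[\sigma,\tau]$. So the right side of \eqref{eq:two} is positive, and we may assume $R>0$.

For large $n$ we use Section \ref{sec:graph} with
\[
\alpha=(q\delta-o(1))n,\qquad\beta=(q\gamma+o(1))n,\qquad\ell=\lfloor\sqrt n\rfloor .
\]
Then $\alpha'/n\to q\delta$, $\beta'/n\to q\gamma$ and $(\alpha'/K)^{1/(2\ell)}\to1$. From \eqref{eq:big} and $|B_r|\le(K+1)^r$ we get $r=\Omega(n/\log n)$. In particular $r\ge\ell$ for large $n$.

\medskip\noindent\emph{The radius.}
Apply Lemmas \ref{lem:high} and \ref{lem:low} to the window with $j=r-\ell+1$. Since $j\le n$, they give
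\[
2\sqrt j\le\bigl(\sqrt{q\gamma}-\sqrt{q\delta}+o(1)\bigr)\sqrt n .
\]
Therefore
\begin{equation}\label{eq:radius}
r\le(\tau+o(1))n .
\end{equation}

\medskip\noindent\emph{The volume.}
We bound $m_t$ for every $t\le r$, with error terms uniform in $t$. If $t\le\sigma n$, the standard estimate for Hamming balls gives
\[
m_t\le\binom nt(q-1)^t\le q^{nH_q(\sigma)} .
\]
If $\sigma n<t\le r$, it follows that
\begin{equation}\label{eq:sum}
\log_qm_t\le nH_q(\sigma)+\sum_{\sigma n<i\le t}\log_q\frac{m_i}{m_{i-1}} .
\end{equation}
Split the integers in $(\sigma n,\min(t,\tau n)]$ into consecutive windows, leaving fewer than $\ell$ integers over. By \eqref{eq:radius}, only $o(n)$ indices of the sum in \eqref{eq:sum} lie outside these windows. By \eqref{eq:ratio}, each of them contributes at most the constant $\log_q((q-1)/\sigma)$.

By \eqref{eq:ratio} and Lemma \ref{lem:high}, the window starting at $j$ contributes at most
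\[
\ell\log_q\frac{\Gamma_j^2}{j}\le2\ell\log_q\Bigl(\sqrt{\beta'/j}-1\Bigr)=\ell\bigl(\varphi(j/n)+o(1)\bigr),
\]
uniformly for $j/n\in[\sigma,\tau]$. Adding these terms gives $n$ times a Riemann sum, of mesh $\ell/n\to0$, for the positive function $\varphi$ over part of $[\sigma,\tau]$. Hence
\[
\log_qm_t\le n\Bigl(H_q(\sigma)+\int_\sigma^\tau\varphi(x)\,dx+o(1)\Bigr)\qquad\text{for all }t\le r .
\]
Finally, \eqref{eq:big} gives $k\le\max_{t\le r}\log_qm_t+O(\log n)$. This proves \eqref{eq:two}. The last assertion of the theorem is the case $\sigma=\tau$.\qed

\section{Proof of Theorem \ref{thm:main}}

Put $R=0.2044$, and suppose the theorem fails for infinitely many $n$. Subspaces of trifferent codes are trifferent, so there is a sequence of linear trifferent codes with $n\to\infty$ and $k/n\to R$. By Lemma \ref{lem:weights}, Theorem \ref{thm:two} applies with
\[
q=3,\qquad\delta=2R=0.4088,\qquad\gamma=1-R=0.7956 .
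\]
Put $\kappa=1.545$. We have $3\gamma=2.3868<\kappa^2$ and $3\delta=1.2264>1.1074^2$. Therefore
\[
\sqrt\tau=\tfrac12\bigl(\sqrt{3\gamma}-\sqrt{3\delta}\bigr)<0.2188 .
\]
Also $\sqrt\tau>0.2$, so we may take $\sigma=0.15^2=0.0225$. The function
\[
F(y)=2y^2\ln(\kappa/y-1)-2\kappa y-2\kappa^2\ln(1-y/\kappa)
\]
has derivative $F'(y)=4y\ln(\kappa/y-1)$, which is positive for $0<y<\kappa/2$. Substituting $x=y^2$ in \eqref{eq:two} gives
\[
R\ln3\le H_3(0.0225)\ln3+F(0.2188)-F(0.15).
\]
Direct evaluation shows that
\[
H_3(0.0225)\ln3<0.12322,\qquad F(0.2188)<0.22547,\qquad F(0.15)>0.12441 .
\]
Thus $R\ln3<0.22428$. But $0.2044\ln3>0.22455$, a contradiction.\qed

\medskip
Most of the gain comes from the closed-form case $\sigma=\tau$, which reads
\[
R\le H_3\Bigl(\tfrac34\bigl(\sqrt{1-R}-\sqrt{2R}\bigr)^2\Bigr).
\]
This inequality already fails at $R=0.2047$.

\section{Proof of Theorem \ref{thm:minimal}}

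\subsection*{Part (a)}

Suppose $\lambda_q<\lambda$. Passing to subcodes, we obtain minimal codes with $n\to\infty$ and $k/n\to1/\lambda$. By Lemma \ref{lem:weights}, Theorem \ref{thm:two} applies with $\delta=(q-1)/\lambda$ and $\gamma=(\lambda-1)/\lambda$. It gives $1/\lambda\le H_q(\tau)$, contrary to the hypothesis.\qed

\medskip
For $(q,\lambda)=(4,6.05)$, $(5,7.15)$ and $(7,9.26)$, one finds $\tau<0.05$ and $\lambda H_q(\tau)<0.999$. This gives the table in the introduction.

\subsection*{Part (b)}

We multiply the test function of Lemma \ref{lem:high} by random signs. The signs damp the steps inside a sphere more strongly than a chosen family of steps between spheres.

The claimed lower bound is less than $2q$, so we may assume $\lambda:=\lambda_q<2q$. Take minimal $[n,k]_q$ codes with $n=m(k,q)$, $k\to\infty$ and $n/k\to\lambda$. Deleting a zero column, or one of two proportional columns, preserves dimension and minimality. As $n$ is least possible, the $K$ vectors $ag_i$ with $a\ne0$ are distinct and nonzero. Call this set of vectors $\Omega$.

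By Lemma \ref{lem:weights}, for large $k$ we may use Section \ref{sec:graph} with
\[
\alpha=q(q-1)(k-1),\qquad\beta=q(n-k+1),\qquad\ell=\lfloor\sqrt n\rfloor .
\]
With $q$ fixed and $k\to\infty$,
\begin{equation}\label{eq:limits}
\frac{\alpha'}k\to q(q-1),\qquad\frac{\beta-K}k\to\lambda-q,\qquad\frac{K-\alpha'}k\to(q-1)(\lambda-q).
\end{equation}
As before, $r\ge\ell$ for large $k$. Passing to a subsequence, we may assume $r/k\to\theta\in[0,1]$.

\medskip\noindent\emph{A lower bound on $\theta$.}
We have $|B_r|\le\sum_{t\le r}\binom Kt\le(eK/r)^r$, and $K\le2q^2k$ for large $k$. Since $x\ln(e/x)\le1$ for all $x>0$,
\[
\frac1k\ln|B_r|\le\frac rk\ln(2q^2)+1 .
\]
Together with \eqref{eq:big}, this gives
\begin{equation}\label{eq:theta}
\theta\ge\frac{\ln q-1}{2\ln q+\ln2} .
\end{equation}

\medskip\noindent\emph{Canonical representations.}
We make the usual lexicographic choice of coset leaders. The number $|s|$ is the least size of a subset of $\Omega$ with sum $s$. Give the elements of $\Omega$ distinct powers of $2$ as costs. Let $U(s)$ be the subset of least total cost among those of size $|s|$ with sum $s$. We claim that
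\begin{equation}\label{eq:hered}
U(s-g)=U(s)\setminus\{g\}\qquad\text{for every }g\in U(s).
\end{equation}
Indeed, $|s-g|=|s|-1$. Also $g\notin U(s-g)$, since otherwise $s$ would be a combination of at most $|s|-1$ columns. If \eqref{eq:hered} failed, $U(s-g)$ would be cheaper than $U(s)\setminus\{g\}$. Then $U(s-g)\cup\{g\}$ would be cheaper than $U(s)$, which is impossible.

\medskip\noindent\emph{Two test functions.}
Put $j=r-\ell+1$, $I=\{j,\dots,r\}$ and $J=I\cup\{j-1\}$. Define
\[
h=\sum_{t\in J}\ip{v_t}{Av_t},\qquad y_t=\sqrt{m_t/m_{t-1}}\quad(t\in I).
\]
By \eqref{eq:ratio}, \eqref{eq:jacobi} and Lemma \ref{lem:low},
\[
\ip{v_{t-1}}{Av_t}=\sqrt{b_{t-1}c_t}=b_{t-1}/y_t\ge\alpha'/y_t .
\]
Applying \eqref{eq:lower} to $\sum_{t\in J}v_t$ therefore gives
\begin{equation}\label{eq:first}
h+2\sum_{t\in I}\frac{\alpha'}{y_t}\le(K-\alpha')(\ell+1).
\end{equation}

Next put $\rho=\sqrt{3/(q-1)}\in(0,1]$. Let $\xi_g$, $g\in\Omega$, be independent random signs with mean $\rho$. Define
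\[
f(s)=\frac{(-1)^t}{\sqrt{m_t}}\prod_{g\in U(s)}\xi_g\qquad(s\in S_t,\ t\in J),
\]
and let $f=0$ elsewhere. Then $\|f\|^2=\ell+1$. For $s\in S_t$ and $s'\in S_{t'}$ with $t,t'\in J$,
\[
\mathbb E\,f(s)f(s')=\frac{(-1)^{t+t'}\rho^{|U(s)\triangle U(s')|}}{\sqrt{m_tm_{t'}}} .
\]
The expectation of $\ip f{Af}$ is the sum of these quantities over all steps from $s$ to $s'$. There are two kinds of step.
\begin{itemize}
\item A step inside $S_t$ joins distinct points, so $U(s)$ and $U(s')$ are distinct sets of the same size. Such a step contributes at most $\rho^2/m_t$.
\item A step between $S_t$ and $S_{t-1}$, with $t\in I$, contributes a negative amount. By \eqref{eq:hered}, the $tm_t$ steps from $s\in S_t$ to $s-g$ with $g\in U(s)$ each contribute exactly $-\rho/\sqrt{m_{t-1}m_t}$. So do their reverses.
\end{itemize}
Hence $\mathbb E\ip f{Af}\le\rho^2h-2\rho\sum_{t\in I}ty_t$. On the other hand, \eqref{eq:upper} gives $\ip f{Af}\ge(K-\beta)(\ell+1)$ for every choice of signs. Thus
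\begin{equation}\label{eq:second}
2\rho\sum_{t\in I}ty_t-\rho^2h\le(\beta-K)(\ell+1).
\end{equation}

\medskip\noindent\emph{Conclusion.}
Add $\rho^2$ times \eqref{eq:first} to \eqref{eq:second}, so that $h$ cancels. For $t\in I$, the AM--GM inequality gives $2\rho ty_t+2\rho^2\alpha'/y_t\ge4\rho^{3/2}\sqrt{\alpha'j}$. Therefore
\[
4\rho^{3/2}\sqrt{\alpha'j}\le(1+1/\ell)\bigl(\beta-K+\rho^2(K-\alpha')\bigr).
\]
Divide by $k$ and let $k\to\infty$. By \eqref{eq:limits} and $j/k\to\theta$,
\[
4\rho^{3/2}\sqrt{q(q-1)\theta}\le(\lambda-q)\bigl(1+\rho^2(q-1)\bigr)=4(\lambda-q).
\]
Consequently
\[
\lambda-q\ge27^{1/4}q^{1/2}(q-1)^{-1/4}\sqrt\theta\ge(27q)^{1/4}\sqrt\theta ,
\]
and \eqref{eq:theta} completes the proof.\qed

\end{document}
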